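\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lip}{\operatorname{Lip}_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title[Weak completeness properties of Lipschitz-free spaces]{Weak completeness properties of Lipschitz-free spaces and their separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
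We answer in the negative the question of whether property (X) of Godefroy and Talagrand, Pe\l czy\'nski's property (V$^*$) and weak sequential completeness are equivalent for Lipschitz-free spaces. First, we construct a countable complete discrete metric space whose free space has (V$^*$) and fails (X). Second, we find a compact convex set whose free space is weakly sequentially complete and fails (V$^*$). Furthermore, there is a compact convex set whose free space contains no copy of $c_0$ and is not weakly sequentially complete. In the positive direction, we prove that the free spaces over $\R^n$ and over compact subsets of reflexive spaces have property (X).
\end{abstract}

\maketitle

\section{Introduction}

A series $\sum_n z_n^*$ in the dual of a Banach space $Z$ is said to be \textit{weakly unconditionally Cauchy} (\textit{wuC}) if the finite sums $\sum_n a_nz_n^*$ with $|a_n|\leq1$ form a bounded set. Such a series has a weak$^*$ sum, and it defines an operator $z\mapsto(z_n^*(z))_n$ from $Z$ into $\ell_1$. Two classical properties express that $Z$ has many series of this kind. A bounded set $W\subseteq Z$ is a \textit{V$^*$-set} if every operator from $Z$ into $\ell_1$ maps it to a relatively compact set. Following A.~Pe\l czy\'nski \cite{Pelczynski62}, $Z$ has \textit{property (V$^*$)} if its V$^*$-sets are relatively weakly compact. Next, let us call $\varphi\in Z^{**}$ \textit{$\sigma$-additive} if
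\begin{equation}\label{eq:additive}
\varphi\Big(w^*\text{-}\sum_n z_n^*\Big)=\sum_n\varphi(z_n^*)\quad\text{for every wuC series in }Z^*.
\end{equation}
Following G.~Godefroy and M.~Talagrand \cite{GT81}, $Z$ has \textit{property (X)} if every $\sigma$-additive element of $Z^{**}$ belongs to $Z$. They proved that such a space is the strongly unique isometric predual of its dual.

Throughout the paper, Banach spaces are real and $B_Z$ is the closed unit ball of $Z$. We abbreviate ``weakly sequentially complete'' to \textit{wsc}. Since $\ell_1$ is wsc, the weak$^*$ limit of a weakly Cauchy sequence is always $\sigma$-additive. It is well known that
\begin{equation}\label{eq:chain}
\text{(X)}\ \Longrightarrow\ \text{(V$^*$)}\ \Longrightarrow\ \text{wsc}\ \Longrightarrow\ \text{no copy of }c_0,
\end{equation}
and that these four properties are isomorphic invariants which pass to closed subspaces. They coincide for separable Banach lattices. For general separable spaces, the three implications are strict, by examples of M.~Talagrand \cite{Talagrand84}, J.~Bourgain and F.~Delbaen \cite{BD80}, and R.C.~James \cite{James51}, respectively.

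We now fix the notation for Lipschitz functions. For a metric space $M$ with base point $0$, the space $\lip(M)$ consists of the Lipschitz functions $f:M\to\R$ vanishing at $0$, and $\|f\|$ is the best Lipschitz constant of $f$. The evaluations $\delta_x$ span a closed subspace $\F(M)$ of $\lip(M)^*$, the \textit{Lipschitz-free space}. We have $\F(M)^*=\lip(M)$, and on bounded sets the weak$^*$ topology is that of pointwise convergence. Every Lipschitz map from $M$ into a Banach space which vanishes at $0$ extends to an operator on $\F(M)$, and $\F(N)$ is a subspace of $\F(M)$ whenever $0\in N\subseteq M$. We refer to \cite{GK03,Weaver18} for these facts. A functional $\varphi$ on $\lip(M)$ is applied to an arbitrary Lipschitz function $f$ by the convention $\varphi(f):=\varphi(f-f(0))$. We write $\supp(f):=\{x:f(x)\neq0\}$.

The properties in \eqref{eq:chain} have been studied in free spaces by many authors. Using a theorem of Bourgain \cite{Bourgain83}, M.~C\'uth, M.~Doucha and P.~Wojtaszczyk \cite{CDW16} showed that $\F(\R^n)$ is wsc. T.~Kochanek and E.~Perneck\'a \cite{KP18} obtained (V$^*$) for compact subsets of superreflexive spaces, and further classes with (V$^*$) appear in \cite{APQ,JPPQ26}. By \cite{ANPP21}, if $M$ is complete and $\F(K)$ is wsc for every compact $K\subseteq M$, then $\F(M)$ is wsc. Less is known about property (X). It holds for separable $L$-embedded spaces \cite{Pfitzner07}, but $\F(Z)$ is not $L$-embedded when $\dim Z\geq2$ \cite{BGLMPS26a}. Recently, R.J.~Aliaga, M.~C\'uth and F.~Vico \cite{ACV26} proved that every free space, with its canonical norm, is a strongly unique predual.

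Property (X) is related to an argument of G.~Choi, M.~Jung, H.J.~Lee and \'O.~Rold\'an \cite[Theorem 2.2]{CJLR24}. To produce functions that do not attain their norm on $\F(M)$, they take a disjointly supported copy of $\ell_\infty$ in $\lip(M)$ from \cite{CJ17}, and they use that each element of $\F(M)$ acts on it as a summable sequence. Property (X) asks for the converse: whether this behaviour, tested on all wuC series, recognizes $\F(M)$ inside its bidual. Disjoint supports will be one source of test series, through the following observation. If $\|f_n\|\leq C$ and each point lies in at most $N$ of the sets $\supp(f_n)$, then at most $2N$ terms contribute to any difference quotient, and so
\begin{equation}\label{eq:disjoint}
\Big\|\sum_n a_nf_n\Big\|\leq 2NC\quad\text{whenever }|a_n|\leq1.
\end{equation}

B.M.~Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a and T.~Schlumprecht \cite[Remark 3.15]{BGLMPS26b} record as an open question whether the first three properties in \eqref{eq:chain} are equivalent for free spaces. We split it into two parts and add the remaining implication.
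\begin{enumerate}[label=(Q\arabic*)]
\itemsep0.25em
\item If $\F(M)$ has property (V$^*$), must it have property (X)?\label{q1}
\item If $\F(M)$ is wsc, must it have property (V$^*$)?\label{q2}
\item If $\F(M)$ contains no copy of $c_0$, must it be wsc?\label{q3}
\end{enumerate}
All three answers are negative, already for separable $M$.

In Section \ref{sec:discrete}, we answer \ref{q1} with a countable closed discrete subset of $c_0$ (see Theorem \ref{thm:discrete}). This also shows that property (X) is not determined by compact subsets.

In Section \ref{sec:wsc}, we answer \ref{q2}. We give a condition on a Banach space which makes the free spaces over its compact convex subsets wsc, and we apply it to a space of Bourgain and Delbaen (see Theorems \ref{thm:wsc} and \ref{thm:BD}).

Finally, in Section \ref{sec:X}, we characterize the elements of $\F(K)$ among the $\sigma$-additive functionals, when $K$ is a compact convex subset of a dual space with separable dual (see Theorem \ref{thm:criterion}). This answers \ref{q3}. It also gives property (X) for $\F(\R^n)$ and for compact subsets of reflexive spaces, which strengthens the results of \cite{CDW16,KP18} quoted above.

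\section{Failure of property (X) for a discrete metric space}\label{sec:discrete}

In this section, we answer \ref{q1}. The example is assembled from the interlaced graphs of N.J.~Kalton \cite{Kalton07}. For a non-empty finite set $A\subseteq\N$, define $x_A\in c_0$ by
\[
x_A(j):=\frac{|A\cap[j,\infty)|}{|A|}\qquad(j\in\N).
\]
With the metric of $c_0$, put
\[
M_k:=\{x_A:\ |A|=2^k,\ \min A>k\},\qquad M:=\{0\}\cup\bigcup_{k=0}^\infty M_k.
\]
Note that $M\subseteq B_{c_0}$, so $|f|\leq\|f\|$ on $M$ for $f\in\lip(M)$.

\begin{lemma}\label{lem:geometry}
Every finite union of closed balls of radius $1/2$ in $c_0$ meets $M$ in a uniformly discrete set. In particular, $M$ is complete and discrete.
\end{lemma}

\begin{proof}
Choose $j$ so that $|y(j)|<1/2$ for each of the centres $y$. If $k\geq j$ and $x\in M_k$, then $x(j)=1$, so $x$ lies in none of the balls. The remaining points of $M$ have all their coordinates in $2^{-j}\mathbb{Z}$.
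\end{proof}

Fix a free ultrafilter $\U$ on $\N$. For a bounded function of variables $n_1<\dots<n_N$, we write $\Lim$ for the iterated limit $\lim_{n_1\to\U}\cdots\lim_{n_N\to\U}$. The largest variable is thus the first to go to infinity. The next lemma is an ultrafilter form of Kalton's concentration property $\mathcal{Q}$ for $\ell_1$.

\begin{lemma}\label{lem:Q}
Let $T:M\to\ell_1$ be $1$-Lipschitz with $T(0)=0$. Let $N=2^k$, write $A=\{n_1<\dots<n_N\}$, and let $t\in\ell_1$ be the coordinatewise iterated limit of $T(x_A)$. Then
\[
\Lim\|T(x_A)-t\|_1\leq\frac1{2N}.
\]
\end{lemma}

\begin{proof}
Put $T_N(n_1,\dots,n_N):=T(x_A)$. For $r=N,\dots,1$, let $T_{r-1}(n_1,\dots,n_{r-1})$ be the coordinatewise limit of $T_r(n_1,\dots,n_r)$ as $n_r\to\U$. All these vectors lie in $B_{\ell_1}$, and $T_0=t$. The difference $h_r:=T_r-T_{r-1}$ depends only on $n_1,\dots,n_r$, and it tends to $0$ coordinatewise as $n_r\to\U$. Set $e_r:=\Lim\|h_r\|_1$.

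If $y\in\ell_1$ and a bounded sequence $(y_n)$ in $\ell_1$ tends to $0$ coordinatewise along $\U$, then
\[
\lim_{n\to\U}\|y+y_n\|_1=\|y\|_1+\lim_{n\to\U}\|y_n\|_1.
\]
Applying this to one variable at a time gives $\Lim\|T(x_A)-t\|_1=\sum_re_r$.

Now take $2N$ variables $n_1<n_1'<\dots<n_N<n_N'$, and let $A'=\{n_1',\dots,n_N'\}$. Then
\[
T(x_A)-T(x_{A'})=\sum_{r=1}^Nh_r(n_1,\dots,n_r)-\sum_{r=1}^Nh_r(n_1',\dots,n_r').
\]
The largest variable occurs in only one term, and this remains true each time that term is removed. Hence $\Lim\|T(x_A)-T(x_{A'})\|_1=2\sum_re_r$. Since $A$ and $A'$ are interlaced, $\|x_A-x_{A'}\|_\infty\leq1/N$, and the assertion follows.
\end{proof}

We are now ready to prove the main result of this section.

\begin{theorem}\label{thm:discrete}
The space $\F(M)$ has property \textup{(V$^*$)} and the Schur property, and it fails property \textup{(X)}.
\end{theorem}

\begin{proof}
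For $k\geq0$, define $\varphi_k\in\lip(M)^*$ by
\[
\varphi_k(f):=\Lim f\big(x_{\{n_1,\dots,n_{2^k}\}}\big).
\]

\textbf{Claim A}: $(\varphi_k)$ converges in norm to some $\varphi\notin\F(M)$.

Let $A=\{n_1<\dots<n_{2^{k+1}}\}$ and $A'=\{n_2,n_4,\dots,n_{2^{k+1}}\}$. If $A\cap[j,\infty)$ has $s$ elements, then $A'\cap[j,\infty)$ has $\lceil s/2\rceil$ elements. Thus $\|x_A-x_{A'}\|_\infty\leq2^{-k-1}$. The iterated limit of $f(x_{A'})$ over all the variables is $\varphi_k(f)$. Therefore $\|\varphi_{k+1}-\varphi_k\|\leq2^{-k-1}$, and the limit $\varphi$ exists and satisfies $\|\varphi-\varphi_k\|\leq2^{-k}$.

The coordinate functions $p_j(x):=x(j)$ lie in $B_{\lip(M)}$ and tend to $0$ pointwise. However, $\varphi_k(p_j)=1$ for all $k$ and $j$, so $\varphi(p_j)=1$. Hence $\varphi$ is not weak$^*$ continuous.

\textbf{Claim B}: $\varphi$ is $\sigma$-additive.

Let $\sum_if_i$ be a wuC series with pointwise sum $f$. We may assume that $\|\sum_ia_if_i\|\leq1$ whenever $|a_i|\leq1$. Then $T(x):=(f_i(x))_i$ is a $1$-Lipschitz map into $\ell_1$, and the vector $t$ in Lemma \ref{lem:Q} is $(\varphi_k(f_i))_i$. As $f(x)$ is the sum of the coordinates of $T(x)$, the lemma gives
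\[
\Big|\varphi_k(f)-\sum_i\varphi_k(f_i)\Big|\leq2^{-k-1}.
\]
Both $|(\varphi-\varphi_k)(f)|$ and $\sum_i|(\varphi-\varphi_k)(f_i)|$ are at most $2^{-k}$. Letting $k\to\infty$, we obtain $\varphi(f)=\sum_i\varphi(f_i)$. By Claims A and B, $\F(M)$ fails (X).

\textbf{Claim C}: Every V$^*$-set $W\subseteq\F(M)$ is relatively norm compact.

For a finite set $P$ with $0\in P\subseteq M$, consider the $8$-Lipschitz functions
\[
\theta_P:=\max\{0,\min\{1,2-8\dist(\cdot,P)\}\},\qquad\kappa_P:=\max\{0,1-8\dist(\cdot,P)\}.
\]
Let $R_P$ be the operator on $\F(M)$ with $R_P\delta_x=\theta_P(x)\delta_x$. Its adjoint is multiplication by $\theta_P$. We first show that for each $\eps>0$ there is $P$ such that $\|\mu-R_P\mu\|\leq\eps$ for all $\mu\in W$.

Suppose not, and start with $P_1=\{0\}$. Given $P_n$, choose $\mu_n\in W$ and $f_n\in B_{\lip(M)}$ with $\langle(1-\theta_{P_n})f_n,\mu_n\rangle>\eps$. As $P$ increases to $M$, the functions $\kappa_P(1-\theta_{P_n})f_n$ have norm at most $17$ and converge pointwise to $(1-\theta_{P_n})f_n$. So there is $P_{n+1}\supseteq P_n$ such that
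\[
g_n:=\kappa_{P_{n+1}}(1-\theta_{P_n})f_n\quad\text{satisfies}\quad\langle g_n,\mu_n\rangle>\eps.
\]
On $\supp(g_n)$ we have $\dist(\cdot,P_{n+1})<1/8<\dist(\cdot,P_n)$, so these supports are pairwise disjoint. By \eqref{eq:disjoint}, $\mu\mapsto(\langle g_n,\mu\rangle)_n$ is an operator into $\ell_1$. The image of $W$ under it is not relatively compact, which is a contradiction.

Now, $R_P$ takes values in $\F(M')$, where $M':=\{x\in M:\dist(x,P)\leq1/4\}$. This set is bounded and, by Lemma \ref{lem:geometry}, uniformly discrete. Hence $\F(M')$ is isomorphic to a subspace of $\ell_1$, and $R_P(W)$ is relatively compact. As $\eps$ is arbitrary, $W$ is totally bounded.

Claim C gives (V$^*$). It also gives the Schur property, since weakly compact sets are V$^*$-sets.
\end{proof}

Property (V$^*$) for this $M$ also follows from \cite{APQ}, where it is proved for all complete, locally compact, purely $1$-unrectifiable spaces. The new point is the failure of (X). Since compact subsets of $M$ are finite, we obtain the following contrast with \cite{ANPP21}.

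\begin{corollary}
There is a complete separable metric space $M$ such that $\F(K)$ has property \textup{(X)} for every compact $K\subseteq M$, while $\F(M)$ does not.
\end{corollary}

\section{Weak sequential completeness without property (V$^*$)}\label{sec:wsc}

In this section, we answer \ref{q2}. Here and in the next section, $Z$ is a separable Banach space and $K\subseteq Z$ is a compact convex set containing $0$. We shall use the following theorem of Godefroy and N.~Ozawa \cite[Theorem 4]{GO14}.

\begin{lemma}[\cite{GO14}]\label{lem:GO}
If the linear span of $K$ is dense in $Z$, then $Z$ is isometric to a subspace of $\F(K)$.
\end{lemma}

Every separable $Z$ contains such a set $K$, for instance the closed convex hull of a null sequence with dense span. The lemma transfers the failure of any property in \eqref{eq:chain} from $Z$ to $\F(K)$. The work lies in transferring a positive property. Our method of localizing averages of smooth functions has its origin in \cite{Bourgain83,KP18}.

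For a subspace $Y\subseteq Z^*$, let $\C_Y$ be the algebra of functions $G(y_1,\dots,y_n)$ on $Z$, where $G\in C^\infty(\R^n)$ and $y_i\in Y$. Put $\C:=\C_{Z^*}$. The derivative $Dg$ of $g\in\C_Y$ is a continuous map from $Z$ into $Y$. By convexity, the Lipschitz constant of $g$ on $K$ is at most $\max_K\|Dg\|$. Approximation by such functions is standard (see, e.g., \cite[Section 5]{CK26}), and we include the form that we need.

\begin{lemma}\label{lem:smooth}
Let $Y\subseteq Z^*$ be a $1$-norming subspace.
\begin{enumerate}[label=\textup{(\alph*)}]
\itemsep0.25em
\item Every $1$-Lipschitz function on $K$ is a uniform limit on $K$ of functions $g\in\C_Y$ with $\|Dg\|\leq1$.
\item If $A\subseteq V\subseteq K$, with $A$ closed and $V$ relatively open, then there is $\theta\in\C$ with $0\leq\theta\leq1$ which equals $1$ on a neighbourhood of $A$ in $Z$ and $0$ on a neighbourhood of $K\setminus V$ in $Z$. We call $\theta$ a cutoff for $(A,V)$.
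\item If $\varphi\in\F(K)^{**}\setminus\F(K)$, then there are $c>0$, a $1$-Lipschitz function $f$ on $K$ and $f_k\in\C_Y$ such that
\begin{equation}\label{eq:bad}
\|Df_k\|\leq1,\qquad f_k\to f\text{ uniformly on }K,\qquad\varphi(f-f_k)\to c.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Let $f$ be $1$-Lipschitz, and let $\{x_i\}$ be a finite $\eps$-net of $K$. Choose a finite symmetric set $S\subseteq B_Y$ such that $p:=\max_{y\in S}y$ satisfies $p(z)\geq\|z\|-\eps$ on $K-K$. The function $g_0:=\min_i\big(f(x_i)+p(\cdot-x_i)\big)$ is $1$-Lipschitz on $Z$, and $|g_0-f|\leq2\eps$ on $K$. Write $g_0=G_0(y_1,\dots,y_n)$, where $(y_i)$ is a basis of the span of $S$, and mollify $G_0$. The result is an average of small translates of $g_0$, so it is $1$-Lipschitz and uniformly close to $g_0$.

(b): Take a Lipschitz function on $K$ equal to $1$ on $A$ and to $0$ on $K\setminus V$. Approximate it within $1/4$ using (a). Then compose with a smooth function from $\R$ to $[0,1]$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

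(c): Suppose that the conclusion fails. By passing to subsequences and changing signs, we see that $\varphi(f_k)\to\varphi(f)$ whenever the first two conditions in \eqref{eq:bad} hold. Let $(t_k)\subseteq B_{\lip(K)}$ tend to $0$ pointwise, hence uniformly. By (a), there are $g_k\in\C_Y$ with $\|Dg_k\|\leq1$, $|g_k-t_k|\leq1/k$ on $K$ and $|\varphi(g_k-t_k)|\leq1/k$. Then $\varphi(g_k)\to0$, and so $\varphi(t_k)\to0$. Since $\F(K)$ is separable, $\varphi$ is weak$^*$ continuous, which is a contradiction.
\end{proof}

The next lemma measures how much a functional can see of a function with small support. Part (a) uses de Leeuw's map (see \cite{Weaver18}). Part (b) cuts the function into slices which vary on disjoint sets.

\begin{lemma}\label{lem:measure}
For every $\varphi\in\F(K)^{**}$ there is a finite positive Borel measure $m$ on $K$ such that the following hold for every Lipschitz function $f$ on $K$.
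\begin{enumerate}[label=\textup{(\alph*)}]
\itemsep0.25em
\item $|\varphi(f)|\leq\|f\|\,m\big(\overline{\supp(f)}\big)$.
\item If $\varphi$ is $\sigma$-additive, then $|\varphi(f)|\leq\|f\|\,m(\supp(f))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Let $\widetilde K:=\{(p,q)\in K^2:p\neq q\}$. The difference quotients $S(f,p,q):=(f(q)-f(p))/\|q-p\|$ embed $\lip(K)$ isometrically into $\ell_\infty(\widetilde K)$. Extend $\varphi$ to $\lambda\in\ell_\infty(\widetilde K)^*$, and define $m$ by
\[
\int\psi\,dm=|\lambda|\big((p,q)\mapsto\psi(p)+\psi(q)\big)\qquad(\psi\in C(K)).
\]
If $\psi\geq0$ and $\psi\geq1$ on $\supp(f)$, then $|S(f,p,q)|\leq\|f\|(\psi(p)+\psi(q))$. Hence $|\varphi(f)|\leq\|f\|\int\psi\,dm$, and we take the infimum over $\psi$.

(b): Let $R=\max_K|f|$, and let $\tau_j:\R\to\R$ be the truncation at the levels $\pm2^{-j}R$. The derivatives of the functions $\tau_j-\tau_{j+1}$ are the indicators of essentially disjoint sets. So $\sum_{j\geq0}(\tau_j-\tau_{j+1})\circ f$ is a wuC series with sum $f$. Its partial sums $f-\tau_n\circ f$ have norm at most $\|f\|$, and they vanish outside closed subsets of $\supp(f)$. Apply (a) and \eqref{eq:additive}.
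\end{proof}

For $\theta\in\C$, let $\beta_\theta:\F(K)\to Z$ be the operator with $\beta_\theta\delta_x=\theta(x)x$. Then $\beta_\theta^*z^*=\theta z^*$, the product of two functions on $K$. Every $\varphi\in\F(K)$ satisfies
\begin{equation}\label{eq:B}
\beta_\theta^{**}\varphi\in Z\quad\text{for every }\theta\in\C.\tag{B}
\end{equation}
Under this condition, we can change the derivative of a function by weak$^*$ small functionals at almost no cost.

\begin{lemma}\label{lem:correct}
Let $\varphi\in\F(K)^{**}$ satisfy \eqref{eq:B}, let $\theta_1,\dots,\theta_n\in\C$, and let $\eps>0$. There is a weak$^*$ neighbourhood $W$ of $0$ in $Z^*$ such that, for all $d_1,\dots,d_n\in W\cap2B_{Z^*}$, the function $u:=\sum_i\theta_id_i\in\C$ satisfies
\[
|\varphi(u)|\leq\eps,\qquad|u(x)|\leq\eps,\qquad\Big\|Du(x)-\sum_i\theta_i(x)d_i\Big\|\leq\eps\qquad(x\in K).
\]
\end{lemma}

\begin{proof}
We have $\varphi(u)=\sum_id_i(\beta_{\theta_i}^{**}\varphi)$ and $Du(x)-\sum_i\theta_i(x)d_i=\sum_id_i(x)D\theta_i(x)$. It remains to note that bounded weak$^*$ null nets converge to $0$ uniformly on $K$.
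\end{proof}

For $0<b\leq1$, let $\mathcal R_b$ be the set of $\omega\in Z^*$ for which some finite-dimensional subspace $E\subseteq Z$ satisfies
\begin{equation}\label{eq:room}
\omega(z)+b\dist(z,E)\leq\|z\|\quad\text{for all }z\in Z.
\end{equation}
This inequality persists when $E$ is enlarged, so $\mathcal R_b$ is a convex subset of $B_{Z^*}$.

\begin{theorem}\label{thm:wsc}
Suppose that $Z$ is wsc and that $\mathcal R_b$ is weak$^*$ dense in $B_{Z^*}$ for some $0<b\leq1$. Then $\F(K)$ is wsc.
\end{theorem}

\begin{proof}
Let $\varphi$ be the weak$^*$ limit of a weakly Cauchy sequence in $\F(K)$. Since $Z$ is wsc, $\varphi$ satisfies \eqref{eq:B}. Assume that $\varphi\notin\F(K)$. Take $c$, $f$ and $(f_k)\subseteq\C$ as in \eqref{eq:bad}, and $m$ as in Lemma \ref{lem:measure}.

Let $(z_j)$ be dense in $B_Z$. The maps $x\mapsto\big(2^{-j}Df_k(x)(z_j)\big)_j$ form a bounded sequence in the Hilbert space $L_2(m;\ell_2)$. Replacing $(f_k)$ by convex combinations of its tails, which preserves \eqref{eq:bad}, we may assume that this sequence converges in norm. Then, for every finite-dimensional subspace $E\subseteq Z$,
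\begin{equation}\label{eq:measure}
\big\|(Df_l-Df_k)(\cdot)|_E\big\|\longrightarrow0\quad\text{in $m$-measure as }k,l\to\infty.
\end{equation}

Put $a:=b/4$, $\delta:=c/6$ and $\eta:=ac/8$. Let $\mathcal S$ be the set of all $G\in\C$ such that
\begin{enumerate}[label=(s\arabic*)]
\itemsep0.25em
\item $\max_K\|DG\|<4$;\label{s1}
\item $m(\{x\in K:\|DG(x)\|\geq1\})<\delta$;\label{s2}
\item $|\varphi(G)|<\eta$.\label{s3}
\end{enumerate}
Note that $0\in\mathcal S$. Restricting to $K$ and subtracting constants, we view $\mathcal S$ as a bounded subset of $\lip(K)$. On its weak$^*$ closure $\overline{\mathcal S}$, which is compact, $\varphi$ is a pointwise limit of a sequence of continuous functions. By Baire's theorem, $\varphi|_{\overline{\mathcal S}}$ has a point of continuity. We shall prove that every $G\in\mathcal S$ is a uniform limit of functions $H\in\overline{\mathcal S}$ with $\varphi(H)>2\eta$. The sets $\{\varphi<\eta\}$ and $\{\varphi>2\eta\}$ are then both dense in $\overline{\mathcal S}$, which is a contradiction.

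Fix $G\in\mathcal S$ and $0<\eps<\min\{1/4,\eta-|\varphi(G)|\}$. Let $U:=\{x\in K:\|DG(x)\|<1\}$. By \ref{s2}, there is a closed set $A'\subseteq U$ with $m(K\setminus A')<\delta$. Choose $\rho\in[1/2,1)$ with $\|DG\|\leq\rho$ on $A'$, and put $\sigma:=(1-\rho)/4$. Partition $A'$ into finitely many Borel sets on which $DG$ has oscillation less than $\sigma$. Shrink them to non-empty disjoint closed sets $A_1,\dots,A_n$ whose union $A$ still satisfies $m(K\setminus A)<\delta$.

Pick $x_i\in A_i$, disjoint relatively open sets $V_i$ with $A_i\subseteq V_i\subseteq U$, and cutoffs $\theta_i$ for $(A_i,V_i)$. Put $\theta:=\sum_i\theta_i$. Passing to a subsequence of $(f_k)$, we may assume that $\varphi(\theta f_k)$ converges.

Since $DG(x_i)/\rho\in B_{Z^*}$, there are $\omega_i\in\mathcal R_b$ such that the functionals
\[
d_i:=\rho\,\omega_i-DG(x_i)
\]
lie in the neighbourhood given by Lemma \ref{lem:correct}. Let $u:=\sum_i\theta_id_i$, and choose one subspace $E$ for which all the $\omega_i$ satisfy \eqref{eq:room}. Define
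\[
G_{k,l}:=G+u+a\theta(f_l-f_k),\qquad H_k:=G+u+a\theta(f-f_k).
\]

\textbf{Claim A}: $G_{k,l}\in\mathcal S$ for all sufficiently large $k$ and $l$.

If $x\in K$ lies in no $V_i$, then $DG_{k,l}(x)=DG(x)$. If $x\in V_i$, then
\[
\|DG_{k,l}(x)\|<1+(2+\eps)+2a+a\max_K|f_l-f_k|\max_K\|D\theta\|.
\]
This gives \ref{s1} for large $k,l$. Condition \ref{s3} follows from $|\varphi(G+u)|<\eta$ and the convergence of $\varphi(\theta f_k)$.

To check \ref{s2}, let $x\in A_i$ and put $\zeta:=a(Df_l-Df_k)(x)$. Then $\|\zeta\|\leq b/2\leq\rho b$, and
\[
DG_{k,l}(x)=\big(DG(x)-DG(x_i)\big)+\rho\,\omega_i+\zeta.
\]
Given $z\in B_Z$, a nearest point to $z$ in $E$ has norm at most $2$. Hence, by \eqref{eq:room},
\[
\rho\,\omega_i(z)+\zeta(z)\leq\rho\,\omega_i(z)+\rho b\dist(z,E)+2\|\zeta|_E\|\leq\rho+2\|\zeta|_E\|.
\]
Thus $\|DG_{k,l}(x)\|\leq\rho+3\sigma<1$ whenever $\|\zeta|_E\|\leq\sigma$. By \eqref{eq:measure}, the measure of the exceptional part of $A$ tends to $0$. Since $m(K\setminus A)<\delta$, this proves \ref{s2}.

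\textbf{Claim B}: For all sufficiently large $k$, we have $H_k\in\overline{\mathcal S}$, $|H_k-G|\leq2\eps$ on $K$, and $\varphi(H_k)>2\eta$.

The first assertion follows from Claim A by letting $l\to\infty$, and the second from $|u|\leq\eps$. For large $k$, the function $(1-\theta)(f-f_k)$ has norm at most $3$ on $K$, and it vanishes on a neighbourhood of $A$. By Lemma \ref{lem:measure}(a),
\[
\liminf_k\varphi(H_k)\geq-\eta+a(c-3\delta)=3\eta.
\]
This proves Claim B. As $\eps$ can be taken arbitrarily small, the proof is complete.
\end{proof}

Let us recall the space of Bourgain and Delbaen \cite{BD80}, with the parameters $a=1$ and $b=1/4$ of that paper. It is an infinite-dimensional separable $\mathcal L_\infty$-space $Z_{BD}\subseteq\ell_\infty$ with the Schur property. Its construction provides integers $N_1<N_2<\cdots$ and bounded finite-rank projections $P_k$ on $Z_{BD}$ whose ranges $E_k$ increase and have dense union. Moreover, whenever $k<n$, $i\leq N_k$, $j\leq N_n$ and $s,s'\in\{-1,1\}$, there is a coordinate $\gamma$ such that
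\begin{equation}\label{eq:BD}
z(\gamma)=s\,z(i)+\tfrac14s'\,(z-P_kz)(j)\quad\text{for all }z\in E_n.
\end{equation}

\begin{theorem}\label{thm:BD}
Let $K\subseteq Z_{BD}$ be a compact convex set which contains $0$ and has dense linear span. Then $\F(K)$ is wsc and fails property \textup{(V$^*$)}. The same is true of $\F(Z_{BD})$.
\end{theorem}

\begin{proof}
Let $i\leq N_k$ and $z\in\bigcup_nE_n$. Since $n$ and $j$ in \eqref{eq:BD} can be arbitrarily large,
\[
|z(i)|+\tfrac14\|z-P_kz\|\leq\|z\|.
\]
By density, this holds for all $z\in Z_{BD}$. So the coordinate functionals and their negatives belong to $\mathcal R_{1/4}$. They form a $1$-norming set, and hence the convex set $\mathcal R_{1/4}$ is weak$^*$ dense in the dual ball. Schur spaces are wsc, so Theorem \ref{thm:wsc} applies to every compact convex subset of $Z_{BD}$ containing $0$. Each compact set lies in such a subset, so $\F(Z_{BD})$ is wsc by the result of \cite{ANPP21} stated in the Introduction.

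The dual of an $\mathcal L_\infty$-space contains no copy of $c_0$. Hence wuC series in $Z_{BD}^*$ converge unconditionally, and every operator from $Z_{BD}$ into $\ell_1$ is compact. The unit ball of $Z_{BD}$ is therefore a V$^*$-set. It is not weakly compact, because $Z_{BD}$ is an infinite-dimensional Schur space. Thus $Z_{BD}$ fails (V$^*$). By Lemma \ref{lem:GO}, so do $\F(K)$ and $\F(Z_{BD})$.
\end{proof}

\section{Property (X) and copies of $c_0$ for compact sets}\label{sec:X}

In this section, we answer \ref{q3} and obtain our positive results on property (X). Both follow from the next criterion. The proof builds a wuC series whose terms have large derivatives only on sets of bounded overlap.

\begin{theorem}\label{thm:criterion}
Let $Z=Y^*$ be a dual space such that $Z^*$ is separable, and let $K\subseteq Z$ be a compact convex set containing $0$. Then $\varphi\in\F(K)^{**}$ belongs to $\F(K)$ if and only if it is $\sigma$-additive and satisfies \eqref{eq:B}.
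\end{theorem}

\begin{proof}
Both conditions are clearly necessary. Suppose that they hold and that $\varphi\notin\F(K)$. We regard $Y$ as a $1$-norming subspace of $Z^*$. Take $c$, $f$ and $(f_k)\subseteq\C_Y$ as in \eqref{eq:bad}, and $m$ as in Lemma \ref{lem:measure}.

\textbf{Claim A}: There are $g_k\in\C$ such that $g_k\to f$ uniformly on $K$, $\varphi(f-g_k)\to c$, $\max_K\|Dg_k\|\leq4$, and $(Dg_k)$ converges in the norm of $L_2(m;Z^*)$.

The spaces $Z$ and $Z^*$ are separable duals, so they have the Radon--Nikod\'ym property. Therefore $L_2(m;Y)^*=L_2(m;Z)$ and $L_2(m;Z)^*=L_2(m;Z^*)$ (see \cite[Chapter IV]{DU77}). Passing to a subsequence, we may assume that $(Df_k)$ converges weak$^*$ to some $\omega\in L_2(m;Z^*)$. Then $\|\omega\|\leq1$ almost everywhere.

Approximate $\omega$ by simple functions, and use the regularity of $m$. For each $k$, this gives finitely many $\omega_{k,i}\in B_{Z^*}$ and cutoffs $\theta_{k,i}$, for pairs with disjoint open sets, such that
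\[
\omega_k(x):=\sum_i\theta_{k,i}(x)\,\omega_{k,i}\quad\text{satisfies}\quad\|\omega_k-\omega\|_{L_2(m;Z^*)}\leq1/k.
\]
Let $(z_j)$ be dense in $Z$. By Goldstine's theorem, we can choose $y_{k,i}\in B_Y$ so that the functionals $d_{k,i}:=\omega_{k,i}-y_{k,i}$ lie in the neighbourhood given by Lemma \ref{lem:correct} for $\eps=1/k$, and also $|d_{k,i}(z_j)|\leq1/k$ for $j\leq k$. Put
\[
u_k:=\sum_i\theta_{k,i}d_{k,i}\in\C,\qquad y_k(x):=\sum_i\theta_{k,i}(x)\,y_{k,i}\in Y.
\]
The sequence $(\omega_k-y_k)$ is weak$^*$ null in $L_2(m;Z^*)$. Hence so is $(Df_k-y_k)$. The latter lies in $L_2(m;Y)$, so it is weakly null there. By Mazur's theorem, suitable convex combinations of its tails tend to $0$ in norm. On $K$ we have
\[
\big\|D(f_k+u_k)-(Df_k-y_k)-\omega_k\big\|\leq1/k,\qquad\|D(f_k+u_k)\|\leq4.
\]
Also $|u_k|\leq1/k$ on $K$ and $|\varphi(u_k)|\leq1/k$. The same convex combinations of the functions $f_k+u_k$ therefore prove Claim A.

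Fix $0<\delta<c/23$. After passing to a subsequence, Egorov's theorem gives a closed set $A\subseteq K$ with $m(K\setminus A)<\delta$ on which $(Dg_k)$ converges uniformly.

\textbf{Claim B}: There are integers $k_1<k_2<\cdots$ and functions $\theta_j\in\C$, equal to $1$ on $A$, such that the differences $h_j:=g_{k_{j+1}}-g_{k_j}$ satisfy
\[
\sum_{j=1}^\infty\|D(\theta_jh_j)(x)\|\leq18\quad\text{for all }x\in K.
\]

We proceed by induction. Once $k_1,\dots,k_{j-1}$ are known, put
\[
V_j:=\{x\in K:\ \|Dh_i(x)\|<2^{-i}\text{ for all }i\leq j-2\},
\]
so that $V_1=V_2=K$. The earlier choices will ensure that $A\subseteq V_j$. Let $\theta_j$ be a cutoff for $(A,V_j)$. Then choose $k_j$, larger than the previous integers, so that for all $k,l\geq k_j$,
\[
\|Dg_k-Dg_l\|<2^{-j}\ \text{ on }A,\qquad|g_k-g_l|\,\|D\theta_j\|\leq2^{-j}\ \text{ on }K.
\]
This completes the induction. For $x\in K$, we get
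\[
\sum_j\|D(\theta_jh_j)(x)\|\leq1+\sum_{j:\,x\in V_j}\|Dh_j(x)\|.
\]
The sets $V_j$ decrease, and $\|Dh_j\|<2^{-j}$ on $V_{j+2}$. The remaining sets $V_j\setminus V_{j+2}$ cover each point at most twice, and $\|Dh_j\|\leq8$ on $K$. The last sum is thus at most $1+16$, which proves Claim B.

By Claim B, the series $\sum_j\theta_jh_j$ is wuC. For each $n$, the function
\[
f-g_{k_n}-\sum_{j\geq n}\theta_jh_j
\]
vanishes on $A$ and has norm at most $23$. Lemma \ref{lem:measure}(b) and \eqref{eq:additive} give
\[
|\varphi(f-g_{k_n})|\leq23\,\delta+\Big|\sum_{j\geq n}\varphi(\theta_jh_j)\Big|.
\]
Letting $n\to\infty$, we obtain $c\leq23\,\delta$, which is a contradiction.
\end{proof}

Recall that the James space $J$ \cite{James51} is separable, non-reflexive and isomorphic to its bidual.

\begin{corollary}\label{cor:James}
Let $K\subseteq J^*$ be a compact convex set which contains $0$ and has dense linear span. Then $\F(K)$ contains no copy of $c_0$ and is not wsc.
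\end{corollary}

\begin{proof}
The space $Z=J^*$ is non-reflexive and has a separable dual, so it is not wsc. By Lemma \ref{lem:GO}, neither is $\F(K)$.

Suppose that $(\mu_n)\subseteq\F(K)$ is equivalent to the unit vector basis of $c_0$. The partial sums of $\sum_n\mu_n$ are weakly Cauchy, so their weak$^*$ limit $\varphi$ is $\sigma$-additive, and $\varphi\notin\F(K)$. Since $Z^{**}$ is separable, $Z$ contains no copy of $c_0$. By the Bessaga--Pe\l czy\'nski theorem, $\sum_n\beta_\theta\mu_n$ converges in $Z$ for every $\theta\in\C$. Thus $\varphi$ satisfies \eqref{eq:B}, which contradicts Theorem \ref{thm:criterion}.
\end{proof}

We finish with the positive result. A metric space is \textit{proper} if its closed balls are compact. The decomposition into annuli used below is due to Kalton \cite{Kalton04}.

\begin{corollary}\label{cor:X}
If $M$ is a proper subset of a reflexive Banach space, in the above sense, then $\F(M)$ has property \textup{(X)}. In particular, $\F(\R^n)$ has property \textup{(X)} for every $n\in\N$.
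\end{corollary}

\begin{proof}
We may assume that the base point is the origin, and that the ambient space is separable. Condition \eqref{eq:B} is automatic in a reflexive space. So Theorem \ref{thm:criterion} gives (X) for compact convex sets. By taking closed convex hulls, we obtain it for all compact sets.

In general, put $\chi_j(x):=\max\{0,\min\{1,2-2^{-j}\|x\|\}\}$. Let $w_0:=\chi_0$ and $w_j:=\chi_j-\chi_{j-1}$ for $j\geq1$. Then $\sum_jw_j=1$, each point lies in at most two of the sets $\supp(w_j)$, and $\|w_jf\|\leq6\|f\|$ for $f\in\lip(M)$. By \eqref{eq:disjoint}, $\|\sum_ja_jw_jf_j\|\leq24$ whenever $\|f_j\|\leq1$ and $|a_j|\leq1$.

Let $\varphi\in\F(M)^{**}$ be $\sigma$-additive, and put $\varphi_j(f):=\varphi(w_jf)$. The last estimate gives $\sum_j\|\varphi_j\|\leq24\|\varphi\|$, and \eqref{eq:additive} gives $\varphi=\sum_j\varphi_j$. Let $K_j:=\{x\in M:\|x\|\leq2^{j+1}\}$. Multiplication by $w_j$, followed by extension by zero, is a weak$^*$ continuous operator from $\lip(K_j)$ into $\lip(M)$. Hence $\varphi_j$ is given by a $\sigma$-additive element of $\F(K_j)^{**}$. Since $K_j$ is compact, $\varphi_j\in\F(K_j)\subseteq\F(M)$, and so $\varphi\in\F(M)$.
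\end{proof}

\begin{remark}
By \cite{GT81}, every closed subspace of a free space as in Corollary \ref{cor:X} is a strongly unique predual in every equivalent norm. For these metric spaces, this extends the theorem of \cite{ACV26}.
\end{remark}

\begin{remark}
Theorems \ref{thm:discrete} and \ref{thm:BD} and Corollary \ref{cor:James} show that no implication in \eqref{eq:chain} can be reversed among separable Lipschitz-free spaces. The last two examples are compact, whereas the first is not. We do not know whether (V$^*$) implies (X) for free spaces over compact metric spaces.
\end{remark}

\end{document}
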